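\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\title{\Large\bf A vertex of maximum color degree is the center of properly colored spanning spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-colored graph is properly colored if no vertex meets two edges of the same color. A $k$-spider is a subdivision of the star $S_k$ with $k$ edges. Let $g$ be the largest order of an edge-colored complete graph with no monochromatic triangle and no rainbow $S_k$. Li, Lu, Su and Zhang proved that for $n\geq 6kg+2k^3+2k^2+8k$, an edge-colored $K_n$ with no monochromatic triangle contains a properly colored copy of every $k$-spider on $n$ vertices. We give a short proof of this theorem, which also lowers the bound to $n\geq kg+2$. Any vertex of maximum color degree serves as the center, and the vertex sets of the legs are chosen greedily.
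\end{abstract}

\section{Introduction}
An edge-colored graph is {\it monochromatic} if its edges have one color, {\it rainbow} if no two of its edges have the same color, and {\it properly colored} ({\it PC}) if no two adjacent edges have the same color. It is {\it mono-$C_3$-free} if none of its triangles is monochromatic. Let $S_k$ be the star with $k$ edges. By the Canonical Ramsey Theorem of Erd\H{o}s and Rado \cite{ER}, mono-$C_3$-free complete graphs with no rainbow $S_k$ have bounded order. Their largest order is denoted by $g(S_k,C_3)$. This parameter belongs to the study of local Ramsey numbers \cite{GLST} and constrained Ramsey numbers \cite{JJL}.

Forbidding monochromatic triangles also forces spanning subgraphs. Barr \cite{Barr} showed that every mono-$C_3$-free complete graph has a PC Hamilton path. Li, Lu, Su and Zhang \cite{LLSZ} conjectured that for any tree $T_0$, once $n$ is at least some $f(T_0)$, a mono-$C_3$-free $K_n$ contains PC copies of all $n$-vertex subdivisions of $T_0$. Their main result settles the case of stars. A {\it $k$-spider} ($k\geq 3$) is a subdivision of $S_k$. Its {\it center} is the vertex of degree $k$, and its {\it legs} are the paths from the center to the leaves.

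\begin{theorem}[Li, Lu, Su and Zhang {\cite[Theorem 2]{LLSZ}}]\label{Thm:LLSZ}
Let $k\geq 3$ and $n\geq 6k\cdot g(S_k,C_3)+2k^3+2k^2+8k$, and let $\ell_1\geq\cdots\geq\ell_k$ be positive integers with sum $n-1$. Then every mono-$C_3$-free edge-colored $K_n$ has a PC spanning spider whose legs have lengths $\ell_1,\ldots,\ell_k$.
\end{theorem}

The proof in \cite{LLSZ}, the only earlier one known to us, splits according to the number of disjoint copies of certain colored bowties. When there are few, the problem is reduced to an embedding theorem for multipartite tournaments, whose proof uses strong components, a pancyclicity theorem from \cite{Li} and an averaging argument along a Hamilton cycle. We avoid all of these steps and prove the following stronger statement.

\begin{theorem}\label{Thm:main}
Let $k\geq 3$, and let $\ell_1,\ldots,\ell_k$ be positive integers with sum $n-1$ such that $\ell_1>g(S_k,C_3)$. Let $G$ be a mono-$C_3$-free edge-colored $K_n$, and let $r$ be a vertex incident with the largest number of colors. Then $G$ has a PC spanning spider with center $r$ whose legs have lengths $\ell_1,\ldots,\ell_k$.
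\end{theorem}

A longest leg has length at least $(n-1)/k$. So Theorem \ref{Thm:main} implies Theorem \ref{Thm:LLSZ}, and indeed gives its conclusion for all $n\geq k\cdot g(S_k,C_3)+2$. The only result quoted in our proof is R\'edei's theorem \cite{Redei} that every tournament has a directed Hamilton path.

\medskip
\noindent\textbf{Sketch of the proof.} Two neighbors joined to $r$ in the same color are reserved for the first leg, which can then take in any leftover set. We pick one neighbor of $r$ for each of the other colors, and fill the other legs greedily, spending a picked neighbor only when we must. If the picked neighbors run out too early, then some vertex is incident with more colors than $r$.

The plan of finishing the longest leg from a triangle at the center is taken from \cite{LLSZ}. Our choice of $r$ is a colored analogue of the choice of a vertex of extreme degree in a tournament, as in Landau's proof that every tournament has a king \cite{Landau}. That choice is made in the tournament part of \cite{LLSZ}, and in work on the spanning claws of Saks and S\'os \cite{SS}; see for instance Ai and Lan \cite[Lemma 8]{AL}. Making it directly in the colored graph is what removes the need for a structural reduction.

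Section \ref{sec:2} contains three lemmas on PC paths, and Section \ref{sec:3} contains the proof of Theorem \ref{Thm:main}.

\section{Preliminaries}\label{sec:2}
\subsection{Related notions}
Throughout this section, $G$ is a mono-$C_3$-free edge-colored complete graph and $r$ is a fixed vertex of $G$. We write $col(e)$ for the color of an edge $e$, and put $c(x)=col(rx)$ for $x\neq r$. The {\it color degree} $d^c_H(v)$ counts the colors on the edges at $v$ in a subgraph $H$. The length of a path is its number of edges. On a path $v_0v_1\cdots v_t$ starting at $v_0$, the {\it entry color} of $v_i$ ($i\geq 1$) is $col(v_{i-1}v_i)$.

\begin{definition}[\textbf{Leg on a set}]
For a nonempty set $X\subseteq V(G)\setminus\{r\}$, a {\it leg on $X$} is a PC path that starts at $r$ and has vertex set $X\cup\{r\}$. Its second vertex is its {\it head}.
\end{definition}

\begin{definition}[\textbf{Catching}]
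For distinct $x,u\in V(G)\setminus\{r\}$, we say that $x$ {\it catches} $u$ if $col(xu)\neq c(x)$, that is, if $rxu$ is a PC path.
\end{definition}

\subsection{Extending paths}
The first lemma is the insertion argument of \cite[Lemmas 1 and 2]{LLSZ}. We record that it preserves entry colors.

\begin{lemma}\label{Lem:insert}
Let $P=v_0v_1\cdots v_t$ $(t\geq 0)$ be a PC path and let $u\notin V(P)$. Then $u$ can be inserted directly after some $v_j$ so that the new path is PC and $v_1,\ldots,v_t$ keep their entry colors. If $col(uv_i)$ differs from the entry color of $v_i$ for some $i\geq 1$, then we can take $j\geq 1$.
\end{lemma}
\begin{proof}
Let $j\geq 1$ be the largest index with $col(uv_j)\neq col(v_{j-1}v_j)$, or let $j=0$ if there is no such index. Insert $u$ after $v_j$. The new path is proper at $v_j$, which finishes the proof if $j=t$. If $j<t$, then $col(uv_{j+1})=col(v_jv_{j+1})$. Hence $v_{j+1}$ keeps its entry color and the path is proper at $v_{j+1}$. It is proper at $u$ because the triangle $uv_jv_{j+1}$ is not monochromatic.
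\end{proof}

Repeated insertion, starting from a single vertex, shows that every complete subgraph of $G$ has a PC Hamilton path starting at any prescribed vertex. In particular, there is a leg on every nonempty subset of $V(G)\setminus\{r\}$. The next two lemmas control its head. The first of them is essentially obtained in \cite[Lemmas 3 and 4]{LLSZ} by a case analysis of spanning ``shovels''. We give a direct proof.

\begin{lemma}\label{Lem:pair}
Let $X\subseteq V(G)\setminus\{r\}$. If two vertices $x,y\in X$ catch each other, then there is a leg on $X$ with head $x$ or $y$.
\end{lemma}
\begin{proof}
Take a PC Hamilton path $P$ of $G[X\setminus\{y\}]$ starting at $x$. If $rP$ is PC, then, as $col(xy)\neq c(x)$, Lemma \ref{Lem:insert} inserts $y$ and keeps the head $x$. Otherwise the first edge of $P$ has color $c(x)$, and $ryP$ is PC because $col(xy)\notin\{c(x),c(y)\}$.
\end{proof}

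\begin{lemma}\label{Lem:catch}
Let $\emptyset\neq D\subseteq X\subseteq V(G)\setminus\{r\}$. If every vertex of $X\setminus D$ is caught by a vertex of $D$, then there is a leg on $X$ with head in $D$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:pair}, we may assume that $col(xy)\in\{c(x),c(y)\}$ for all distinct $x,y\in D$. Then $c(x)\neq c(y)$, since the triangle $rxy$ is not monochromatic. So we obtain a tournament on $D$ by putting $x\rightarrow y$ when $col(xy)=c(y)$. Let $x_1\cdots x_m$ be a directed Hamilton path of this tournament. Then $rx_1\cdots x_m$ is a PC path on which each $x\in D$ has entry color $c(x)$. Insert the vertices of $X\setminus D$ one at a time by Lemma \ref{Lem:insert}. The entry colors on $D$ never change, and each inserted vertex $u$ satisfies $col(ux)\neq c(x)$ for some $x\in D$. Hence we can keep the head $x_1$ throughout.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{sec:3}
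\begin{proof}[\textbf{Proof of Theorem \ref{Thm:main}}]
It suffices to partition $V(G)\setminus\{r\}$ into sets $X_1,\ldots,X_k$ with $|X_i|=\ell_i$, and to find legs on these sets whose first edges have distinct colors. If no color is repeated at $r$, then any partition works. So assume that $c(a)=c(b)=\alpha$ for two distinct vertices $a$ and $b$. Let $d=d^c_G(r)$. For each of the $d-1$ colors at $r$ other than $\alpha$, pick one vertex joined to $r$ in that color, and let $R$ be the set of picked vertices.

We fill $X_2,X_3,\ldots,X_k$ in this order, one vertex at a time, starting from empty sets. A vertex is {\it free} if it is not $r$, $a$ or $b$ and has not yet been placed. While $|X_i|<\ell_i$, apply the following rules.
\begin{itemize}
\item[(1)] If some free vertex outside $R$ is caught by a vertex of $X_i\cap R$, add it to $X_i$.
\item[(2)] Otherwise, add a free vertex of $R$ to $X_i$.
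\end{itemize}

\begin{claim}\label{Cl:fill}
This process fills all of $X_2,\ldots,X_k$.
\end{claim}
\begin{proof}
Suppose that it gets stuck while filling $X_i$. Then rule (1) does not apply and no vertex of $R$ is free. Let $Z$ consist of $r$ and the vertices that are still free. At most $\ell_2+\cdots+\ell_k-1=n-2-\ell_1$ vertices have been placed, so $|Z|\geq\ell_1>g(S_k,C_3)$. Thus some $z\in Z$ has $d^c_{G[Z]}(z)\geq k$.

Obtain $R'$ from $R$ by deleting, for each $j$ with $2\leq j<i$, the last vertex of $R$ that entered $X_j$. Then
\[
|R'|=(d-1)-(i-2)\geq d-k+1.
\]
Let $x\in R'$, say $x\in X_j$. At some moment after $x$ was placed, rule (1) failed for $X_j$: if $j<i$, when the next vertex of $R$ entered $X_j$, and if $j=i$, when the process got stuck. At that moment all vertices of $Z\setminus\{r\}$ were free and outside $R$, so $x$ catches none of them. Hence every edge from $x$ to $Z$ has color $c(x)$. As $G$ is mono-$C_3$-free, this color does not occur in $G[Z]$.

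The edges from $z$ to $R'$ therefore carry $|R'|$ distinct colors, none of which occurs in $G[Z]$. It follows that $d^c_G(z)\geq k+|R'|\geq d+1$, contrary to the choice of $r$.
\end{proof}

For $2\leq i\leq k$, the first vertex placed in $X_i$ belongs to $R$, and every vertex of $X_i\setminus R$ is caught by a vertex of $X_i\cap R$. By Lemma \ref{Lem:catch}, there is a leg on $X_i$ with head in $R$. Let $X_1$ consist of $a$, $b$ and the remaining free vertices, so that $|X_1|=\ell_1$. The triangle $rab$ is not monochromatic, so $a$ and $b$ catch each other. By Lemma \ref{Lem:pair}, there is a leg on $X_1$ whose first edge has color $\alpha$. By the choice of $R$, the first edges of these $k$ legs have distinct colors.
\end{proof}

\section{Conclusion}
For $k\geq 3$, let $f(S_k)$ be the least integer such that, for all $n\geq f(S_k)$, every mono-$C_3$-free $K_n$ contains PC copies of all $n$-vertex $k$-spiders. A complete graph with no rainbow $S_k$ has no PC $k$-spider. Moreover, $k$-spiders on $g(S_k,C_3)$ vertices exist: coloring each pair of binary strings of length $k-1$ by the first position where they differ shows that $g(S_k,C_3)\geq 2^{k-1}\geq k+1$. Together with Theorem \ref{Thm:main}, this gives
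\[
g(S_k,C_3)+1\leq f(S_k)\leq k\cdot g(S_k,C_3)+2.
\]
The factor $k$ enters only through the requirement that one leg be longer than $g(S_k,C_3)$. This suggests the following question.

\begin{question}
Is there an absolute constant $C$ such that $f(S_k)\leq C\cdot g(S_k,C_3)$ for all $k\geq 3$?
\end{question}

Our lemmas prescribe only one end of a path, so the argument does not settle the conjecture of \cite{LLSZ} for trees with two or more vertices of degree at least three.

\begin{thebibliography}{10}

\bibitem{AL}
J.~Ai and Y.~Lan.
\newblock Improved bounds for unavoidable claws in tournaments, 2026.
\newblock arXiv:2608.06073.

\bibitem{Barr}
O.~Barr.
\newblock Properly coloured Hamiltonian paths in edge-coloured complete graphs without monochromatic triangles.
\newblock {\em Ars Combinatoria}, 50:316--318, 1998.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
\newblock A combinatorial theorem.
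\newblock {\em Journal of the London Mathematical Society}, 25:249--255, 1950.

\bibitem{GLST}
A.~Gy\'arf\'as, J.~Lehel, R.~H. Schelp, and Z.~Tuza.
\newblock Ramsey numbers for local colorings.
\newblock {\em Graphs and Combinatorics}, 3(1):267--277, 1987.

\bibitem{JJL}
R.~E. Jamison, T.~Jiang, and A.~C.~H. Ling.
\newblock Constrained Ramsey numbers of graphs.
\newblock {\em Journal of Graph Theory}, 42(1):1--16, 2003.

\bibitem{Landau}
H.~G. Landau.
\newblock On dominance relations and the structure of animal societies III: The condition for a score structure.
\newblock {\em Bulletin of Mathematical Biophysics}, 15:143--148, 1953.

\bibitem{Li}
R.~Li.
\newblock Properly colored cycles in edge-colored complete graphs without monochromatic triangle: A vertex-pancyclic analogous result.
\newblock {\em Discrete Mathematics}, 344(11):112573, 2021.

\bibitem{LLSZ}
R.~Li, R.~Lu, X.~Su, and S.~Zhang.
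\newblock The absence of monochromatic triangle implies various properly colored spanning trees, 2024.
\newblock arXiv:2403.09082.

\bibitem{Redei}
L.~R\'edei.
\newblock Ein kombinatorischer Satz.
\newblock {\em Acta Litt. Sci. Szeged}, 7:39--43, 1934.

\bibitem{SS}
M.~E. Saks and V.~T. S\'os.
\newblock On unavoidable subgraphs of tournaments.
\newblock In {\em Finite and Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 37, pages 663--674. North-Holland, Amsterdam, 1984.

\end{thebibliography}
\end{document}
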